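\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\del}{\mathsf{Del}}
\newcommand{\delsave}{\mathsf{DelSave}}

\title{Weak Degeneracy of Planar Graphs with Many Lists of Size Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Smith-Roberge proved that for every $n$-vertex planar graph, a greedy procedure chosen independently of the lists produces at least $2^{n/7}$ colorings from any lists of size five. They deduced that the lists on a fixed set of $0.06n$ vertices can be shortened to size four. We show that their theorem remains true, with a larger base, even when linearly many lists are shortened to size \emph{three}. Every planar graph has a set $R$ of at least $n/50$ vertices such that a procedure of the same kind produces at least $3^{n/7}$ colorings whenever the lists have size three on $R$ and five elsewhere. The same holds for correspondence coloring. The size three is best possible, even if one asks for only a single list coloring. We also show that the average availability of such procedures cannot be guaranteed to exceed $6^{1/3}$, so it cannot match the base $2$ of the Birkhoff--Lewis bound.
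\end{abstract}

\section{Introduction}

Thomassen~\cite{T94} proved that every planar graph can be properly colored from any lists of size five, and Voigt~\cite{Voigt} showed that lists of size four do not suffice. There are two natural ways to measure how much room the fifth color leaves in an $n$-vertex planar graph.
\begin{itemize}
\item One can count the colorings. Birkhoff and Lewis~\cite{BL46} obtained $60\cdot 2^{n-3}$ ordinary $5$-colorings for $n\ge 3$. For arbitrary lists of size five, Thomassen~\cite{T07} obtained $2^{n/9}$ colorings and Bosek et al.~\cite{Bosek} obtained $5^{n/4}$. Postle and Smith-Roberge~\cite{PS} gave an exponential bound for correspondence coloring, the generalization of list coloring introduced in~\cite{DP}.
\item One can shorten the lists on a set of vertices fixed in advance. Using the polynomial method, Grytczuk and Zhu~\cite{GZ} showed that in list coloring, more than half of the vertices can be given lists of size four.
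\end{itemize}

Both questions can be studied at once through \emph{weak degeneracy}, a notion due to Bernshteyn and Lee~\cite{BL}. Let $G$ be a graph and let $f:V(G)\to\mathbb Z$. We call $f(v)$ the \emph{value} of $v$, and think of $v$ as having more than $f(v)$ usable colors. There are two operations.
\begin{itemize}
\item $\del(v)$ removes $v$ and decreases the value of each of its neighbors by one. It is \emph{legal} if $f(v)\ge0$, and its \emph{availability} is $f(v)+1$.
\item For an edge $vw$, $\delsave(v,w)$ does the same but leaves the value of $w$ unchanged; we say that $v$ \emph{saves} $w$. It is \emph{legal} if $f(v)\ge 0$ and $f(v)>f(w)$, and its \emph{availability} is $f(v)-f(w)$.
\end{itemize}
A \emph{removal sequence} for $(G,f)$ is a sequence of legal operations that removes all vertices. Its \emph{total availability} is the product of the availabilities of its operations. The graph $G$ is \emph{weakly $f$-degenerate} if a removal sequence exists. Following Davies and Smith-Roberge~\cite{DaS}, it is \emph{$\alpha$-availably weakly $f$-degenerate} if some removal sequence has total availability at least $\alpha^{|V(G)|}$. We identify a constant function with its value.

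The first operation models coloring $v$ arbitrarily. The second models coloring $v$ while avoiding $f(w)+1$ chosen colors of $w$. Hence, if each vertex $v$ has a list of size greater than $f(v)$, then the number of list colorings, or of correspondence colorings, is at least the total availability. Bernshteyn, Lee, and Smith-Roberge~\cite{BLS} proved that planar graphs are weakly $4$-degenerate, and this was recently strengthened as follows.

\begin{thm}[Dvo\v{r}\'ak and Smith-Roberge~\cite{DS}]\label{thm:DS}
Every planar graph is $2^{1/7}$-availably weakly $4$-degenerate.
\end{thm}

A vertex removed with availability at least two can spare one color. This is used in~\cite{DS} to allow lists of size four on $0.06n$ vertices, also for correspondence coloring. How short can the lists on a linear number of vertices be? To get below four one needs many operations of availability at least three, and a large average availability does not provide them. For example, removing the vertices of a stacked triangulation in the order of its construction gives total availability $60\cdot2^{n-3}$, but only three such operations. Our main result is that Theorem~\ref{thm:DS} nevertheless survives a reduction by two.

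\begin{thm}\label{thm:main}
Every $n$-vertex planar graph $G$ has a set $R$ of at least $n/50$ vertices such that $G$ is $3^{1/7}$-availably weakly $f$-degenerate, where $f=2$ on $R$ and $f=4$ elsewhere.

Moreover, there is a set $R'\supseteq R$ of at least $n/10$ vertices such that $G$ is weakly $f'$-degenerate, where $f'=2$ on $R$, $f'=3$ on $R'\setminus R$, and $f'=4$ elsewhere.
\end{thm}

In particular, $G$ has at least $3^{n/7}$ list or correspondence colorings whenever the lists have size three on $R$ and five elsewhere. This determines the shortest lists that can be allowed on a linear number of vertices, as the first part of the next proposition shows.

\begin{prop}\label{prop:limits}
\begin{enumerate}[(a)]
\item Let $k\ge2$ and let $R$ be any set of at least $k^2+2$ vertices of $K_{2,n-2}$. Then $K_{2,n-2}$ is not colorable from some lists of size two on $R$ and size $k$ elsewhere.
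\item The constant $1/50$ in Theorem~\ref{thm:main} cannot be replaced by a constant greater than $1/3$.
\item If every planar graph is $\alpha$-availably weakly $4$-degenerate, then $\alpha\le 6^{1/3}<1.82$.
\end{enumerate}
\end{prop}

We do not determine the best proportion or the best base, and we do not expect $1/50$ and $3^{1/7}$ to be close to them.

The proof of Theorem~\ref{thm:main} has two steps. First, we construct a removal sequence with at most two $\delsave$ operations for each $\del$ operation of availability at least three. This alone is not enough, since almost all operations could have availability two. We then reorder the sequence, trading two operations of availability two for one of availability three and one of availability one. Euler's formula shows that this is possible until there are linearly many operations of the desired kind.

\subsection{Notation, terminology, and a technical theorem}

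We call a $\del$ operation, and also the vertex it removes, \emph{plain} if its availability is two and \emph{rich} if its availability is at least three. The \emph{cost} of a sequence is the number of its $\delsave$ operations minus twice the number of its rich operations. A removal sequence is \emph{modest} if each vertex has value at most two whenever it is saved. Values never increase, so they are non-negative throughout any removal sequence.

We need the following form of the monotonicity property from~\cite{BL,DS}. It shows in particular that Theorem~\ref{thm:main} implies Theorem~\ref{thm:DS}.

\begin{obs}\label{obs:mono}
Let $G$ be a spanning subgraph of $G'$, let $f\ge f'$, and let $S'$ be a removal sequence for $(G',f')$. Then $(G,f)$ has a removal sequence $S$ with no larger cost and no smaller total availability. If $S'$ is modest, then so is $S$.
\end{obs}
\begin{proof}
Follow $S'$, replacing $\delsave(x,y)$ by $\del(x)$ whenever $xy\notin E(G)$ or the current value of $y$ is larger in $G$ than in $G'$. The current values in $G$ remain at least those in $G'$. Thus every operation is legal and no availability decreases.
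\end{proof}

If the current value of a vertex $v$ is at least its current degree, then we may \emph{omit} $v$, as in~\cite{DS}. This means that we delete $v$ without changing any values, find a removal sequence for the rest, and append $\del(v)$ to it. The appended operation is legal and does not increase the cost.

A \emph{near-triangulation} is a $2$-connected plane graph $G$ whose bounded faces are triangles. We write $\partial G$ for its outer cycle. The vertices not on $\partial G$ are \emph{interior}, and a \emph{chord} means a chord of $\partial G$. We often use the following fact: if $G$ is not a triangle and $x\in V(\partial G)$ is incident with no chord, then $G-x$ is a near-triangulation, in whose outer cycle $x$ is replaced by its interior neighbors.

The next definition is a version of the canvases of~\cite{DS}. Its boundary condition comes from Dvo\v{r}\'ak, Lidick\'y, and Mohar~\cite{DLM} and was first used for weak degeneracy in~\cite{BLS}.

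\begin{definition}
Let $G$ be a near-triangulation, let $P\subseteq\partial G$ be an induced path of $G$ with two or three vertices, and let $f:V(G)\setminus V(P)\to\{2,3,4\}$. A vertex $v\notin V(P)$ is \emph{small}, \emph{medium}, or \emph{large} if $f(v)$ is $2$, $3$, or $4$, respectively. The triple $K=(G,P,f)$ is a \emph{canvas} if
\begin{itemize}
\item all interior vertices are large,
\item no two small vertices are adjacent, and
\item no small vertex has three neighbors in $P$.
\end{itemize}
Let $f_K(v)=f(v)-|N(v)\cap V(P)|$. We write $c(K)$ for the minimum cost of a modest removal sequence for $(G-V(P),f_K)$, with $c(K)=\infty$ if there is none.
\end{definition}

Operations on a canvas are performed in $G-V(P)$ with the values $f_K$, and we record the resulting decreases in $f$. Thus ``value'' refers to $f_K$, while ``small'', ``medium'', and ``large'' refer to $f$.

\begin{thm}\label{thm:tech}
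Every canvas $K=(G,P,f)$ satisfies $c(K)\le0$ if $|V(P)|=2$, and $c(K)\le2$ if $|V(P)|=3$.
\end{thm}

Roughly speaking, a rich operation lengthens $P$ from two vertices to three, and two saves suffice to shorten it again. To derive Theorem~\ref{thm:main}, we also need a counting lemma.

\begin{lemma}\label{lemma:count}
Let $G$ be a plane triangulation with $n\ge3$ linearly ordered vertices, and let $X\subseteq V(G)$. Suppose that every vertex outside $X$ has exactly three earlier neighbors, the latest of which belongs to $X$. Then $n\le5|X|$.
\end{lemma}
\begin{proof}
Let $y_1,\ldots,y_m$ be the vertices of $X$ in order. Call a vertex outside $X$ a \emph{child} of its latest earlier neighbor. Let $y_i$ have $d_i$ earlier neighbors and $j_i$ children. Counting the edges by their later ends gives
$$\sum_i d_i=3n-6-3(n-m)=3m-6.$$

Let $H_i$ be the plane subgraph induced by $y_1,\ldots,y_i$ and their children, with $H_0$ empty. The neighbors of $y_i$ in $H_{i-1}$ are exactly its $d_i$ earlier neighbors. The children of $y_i$ are pairwise non-adjacent, and each of them has a neighbor in $H_{i-1}$. Let $\kappa_i$ be the number of components of $H_i$, and let $F_i$ be the number of its faces that are not bounded by a triangle.

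Deleting $y_i$ from $H_i$ merges the faces incident with $y_i$ into one, and leaves at most $\kappa_{i-1}$ components. By Euler's formula, $y_i$ is therefore incident with at least $d_i+j_i+\kappa_i-\kappa_{i-1}$ faces of $H_i$. At most $2d_i$ of them are bounded by triangles, since each such triangle contains an edge from $y_i$ to $H_{i-1}$. Moreover, $y_i$ and its children lie in a single face of $H_{i-1}$, and the other faces of $H_{i-1}$ are unaffected. Hence
$$F_i\ge F_{i-1}-1+j_i-d_i+\kappa_i-\kappa_{i-1}.$$
We have $F_m=0$ and $\kappa_m\ge\kappa_0$. Summing over $i$ gives $n-m=\sum_i j_i\le m+\sum_i d_i\le4m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:tech}]
The claim is trivial for $n\le2$. By Observation~\ref{obs:mono}, we may thus assume that $G$ is a plane triangulation. Start with all values equal to $4$, remove two vertices of the outer face by $\del$ operations, and apply Theorem~\ref{thm:tech} with the edge between them as $P$. The first two operations are rich, so we obtain a modest removal sequence of cost at most $-4$. Among all such sequences, choose one, $S$, with the largest number $h$ of rich operations. Let $\sigma$ be the number of its $\delsave$ operations, so that $\sigma\le2h-4$.

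No plain vertex $v$ is saved in $S$. Otherwise, let $\delsave(x,v)$ be the last operation saving $v$. At that time $v$ has value at least one, so $x$ has value at least two. Replace this operation by $\del(x)$, which is rich. The only other effect is that $v$ is removed with value zero instead of one. This contradicts the choice of $S$.

Hence each plain vertex $v$ has exactly three earlier neighbors. We claim that the latest of them, $y$, is not plain. Otherwise, move $\del(v)$ to just before $\del(y)$. Then $v$ becomes rich and $y$ is removed with value zero. Every other vertex is removed with the same value as before. The later neighbors of $v$ merely have their values decreased sooner, so the sequence remains legal and modest. This again contradicts the choice of $S$.

Lemma~\ref{lemma:count} now gives $n\le5|X|$, where $X$ is the set of vertices that are not plain. Let $a(v)$ be the availability of the operation removing $v$, and let $b(v)$ be the value of $v$ at that time. We have $\sum_v b(v)=4n-(3n-6)+\sigma$, that is,
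\begin{equation}\label{eq:sum}
n+6=\sum_{v\text{ removed by }\del}b(v)+\sum_{v\text{ removed by }\delsave}(b(v)-1).
\end{equation}
A plain vertex contributes $1$, a rich vertex at most $4$, a vertex removed by $\delsave$ at most $3$, and any other vertex $0$. Thus $|X|+6\le4h+3\sigma\le10h$, and so $h\ge n/50$. Let $R$ be a set of $\lceil n/50\rceil$ rich vertices. Let $R'$ be the set of all plain and rich vertices; then $|R'|=n-|X|+h\ge n/10$. The sequence $S$ remains legal for both functions $f$ and $f'$ from the statement.

It remains to bound the availability. As $S$ is modest, a vertex removed by $\delsave$ satisfies $b(v)-1\le a(v)+1$. Hence \eqref{eq:sum} yields
$$n+6\le\sum_v(a(v)-1)+2\sigma\le\sum_v(a(v)-1)+4h.$$
We have $a\ge3^{(a-1)/6}$ for $a\in\{1,\ldots,5\}$, and $a\ge3^{(a+3)/6}$ for $a\in\{3,4,5\}$. Using the second inequality for the rich vertices, we get $\prod_v a(v)\ge3^{n/6+1}$. Passing to $f$ decreases the availability at each vertex of $R$ by two, and thus by a factor of at most three. It decreases no other availability. The total availability for $f$ is therefore at least
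$$3^{n/6+1-|R|}\ge3^{n/6-n/50}\ge3^{n/7}.\qedhere$$
\end{proof}

\section{The structure of a minimum counterexample}

In this section and the next, $K=(G,P,f)$ is a counterexample to Theorem~\ref{thm:tech} with as few edges as possible. A canvas with fewer edges is \emph{smaller}, and thus satisfies the theorem. Every vertex that we save below has value at most two at the time, so all the sequences we construct are modest.

Consider any canvas $K'=(G',P',f')$. Suppose that $G'$ is the union of near-triangulations $G_1$ and $G_2$ whose intersection is a path $Q$, and that $P'\subseteq G_1$. If $K_1=(G_1,P',f')$ and $K_2=(G_2,Q,f')$ are canvases, we say that $Q$ \emph{splits} $K'$ into $K_1$ and $K_2$. Concatenating removal sequences gives $c(K')\le c(K_1)+c(K_2)$. The first lemma follows the corresponding arguments in~\cite{BLS,DS}.

\begin{lemma}\label{lemma:chords}
No triangle of $G$ has a vertex in its interior, and $\partial G$ is an induced cycle of length at least four.
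\end{lemma}
\begin{proof}
Suppose that a triangle $d_1d_2d_3$ has a non-empty set $X$ of vertices in its interior. First take a sequence for the smaller canvas $(G-X,P,f)$. Then take one for the smaller canvas on $G[X\cup\{d_2,d_3\}]$ with path $d_2d_3$, in which the neighbors of $d_1$ are medium and the other vertices are large. The second sequence can be chosen with cost at most $0$, so $K$ is not a counterexample. The theorem is clear when $G$ is a triangle, and thus $\partial G$ has length at least four.

A chord that is not incident with a middle vertex of $P$ splits $K$ into two smaller canvases, the second of which has a two-vertex path. This is again a contradiction. Hence we may assume that $P=p'qp$ and that all chords are incident with $q$. Choose a chord $qy$, with $y$ small if possible. If $y$ is adjacent to both $p$ and $p'$, then $V(G)=V(P)\cup\{y\}$ and $c(K)\le0$. So by symmetry let $yp\notin E(G)$.

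Let $G_1$ and $G_2$ be the two sides of the chord, containing $p'$ and $p$, respectively. A small vertex adjacent to $y$ and $q$ would contradict either the choice of $y$ or the independence of the small vertices. Thus $(G_1,p'q,f)$ and $(G_2,yqp,f)$ are smaller canvases. Concatenating their sequences gives $c(K)\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:three}
The path $P$ has three vertices.
\end{lemma}
\begin{proof}
Suppose that $P=p'p$, and let $p'qp$ be the bounded face incident with this edge. By Lemma~\ref{lemma:chords}, the vertex $q$ is interior, so $\del(q)$ is rich. No small vertex is adjacent to both $p$ and $p'$, so what remains is described by the smaller canvas $(G-p'p,\,p'qp,\,f)$. Thus $c(K)\le-2+2=0$.
\end{proof}

From now on, write $P=p'qp$ and $\partial G-q=w_0w_1\ldots w_{k+1}$, where $w_0=p$ and $w_{k+1}=p'$. To reach a contradiction, it suffices to show that $c(K)\le2$.

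The \emph{first vertex} of a canvas $K'=(G',P,f')$ is the neighbor of $p$ in $\partial G'$ other than $q$. We say that $K'$ is \emph{open} if $p$ is incident with no chord of $G'$, and the first vertex either is large, or is medium and has no small neighbor.

\begin{obs}\label{obs:open}
If $K'=(G',P,f')$ is open and $|E(G')|\le|E(G)|$, then $c(K')\le0$.
\end{obs}
\begin{proof}
Delete $p$ and decrease $f'$ on its neighbors. This gives a smaller canvas with path $p'q$, and changes no value.
\end{proof}

\begin{lemma}\label{lemma:start}
There is $\ell\in\{1,2\}$ with $\ell+2\le k$ such that $w_\ell$ and $w_{\ell+2}$ are small, $w_{\ell+1}$ is medium, and $w_1$ is medium if $\ell=2$. Moreover, every medium vertex has degree at least four.
\end{lemma}
\begin{proof}
Since $K$ is not open, either $w_1$ is small, or $w_1$ is medium and $w_2$ is small. Define $\ell$ accordingly. Unless $w_{\ell+1}$ is medium and $w_{\ell+2}$ is small, Lemma~\ref{lemma:chords} shows that $\del(w_\ell)$ leaves a smaller canvas, and then $c(K)\le2$. Similarly, a medium vertex of degree at most three could be omitted, leaving a smaller canvas.
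\end{proof}

\begin{lemma}\label{lemma:four}
No $4$-cycle of $G$ has a vertex in its interior.
\end{lemma}
\begin{proof}
Suppose that $D=d_1d_2d_3d_4$ has a non-empty set $X$ of vertices in its interior. By Lemma~\ref{lemma:chords}, the cycle $D$ is induced. Since $\partial G$ is an induced cycle of length at least six, we may assume that $d_1$ is interior. Then $(G-X+d_1d_3,P,f)$ is a smaller canvas. By Observation~\ref{obs:mono}, we can remove the vertices of $G-X-V(P)$ at cost at most $2$.

What remains is described by the near-triangulation $G[X\cup\{d_3,d_4\}]$ with path $d_3d_4$ and function $x\mapsto 4-|N(x)\cap\{d_1,d_2\}|$. It has exactly one small vertex, so it is a smaller canvas. Hence $X$ can be removed at cost at most $0$.
\end{proof}

Lemmas~\ref{lemma:chords} and~\ref{lemma:four} have the following consequences.
\begin{enumerate}[(N1)]
\item The neighborhood of each vertex of $\partial G$ induces a path. The neighborhood of each interior vertex induces a cycle of length at least five.
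\item Any two common neighbors of two non-adjacent vertices are adjacent. In particular, if $w_i$ and $w_{i+2}$ have a common interior neighbor, then it is adjacent to $w_{i+1}$, and $\deg w_{i+1}=3$.
\end{enumerate}

Let $v=w_\ell$, $s=w_{\ell+1}$, and $t=w_{\ell+2}$, and let $T=\{w_{\ell+2},\ldots,w_{k+1}\}$. Note that $p'\in T$. Let the neighbors of $s$ be $v,u,z,\ldots,t$ in order. Since $\deg s\ge4$, both $u$ and $z$ are interior.

\begin{lemma}\label{lemma:far}
\begin{enumerate}[(a)]
\item No interior neighbor of any of $w_0,\ldots,w_\ell$ has a neighbor in $T$.
\item No interior neighbor of $s$ other than $u$ is adjacent to any of $w_0,\ldots,w_\ell$.
\item The vertex $z$ has no small neighbor in $T\setminus\{t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (N1) and (N2), if (a) or (b) fails, then an interior vertex $y$ is adjacent to $w_i$ and $w_j$, where $i\le\ell$ and $j\ge i+3$. Choose $i$ as small as possible. As $\partial G$ is induced, the path $w_iyw_j$ splits $K$ into smaller canvases $K_1$ and $K_2$. It suffices to show that $c(K_1)\le0$.

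The outer cycle of $K_1$ contains the path $w_0\ldots w_iy$, the vertex $y$ is large, and none of $w_0,\ldots,w_i$ is incident with a chord.
\begin{itemize}
\item If $i<\ell$, then $K_1$ is open.
\item If $i=\ell=2$, then $\del(v)$ is rich and leaves a smaller canvas.
\item If $i=\ell=1$, then $\del(v)$ leaves an open canvas. Indeed, $p$ is incident with no chord by (N1), and the new first vertex has no small neighbor by the minimality of $i$.
\end{itemize}
In each case $c(K_1)\le0$. This proves (a) and (b).

Suppose that $z$ has a small neighbor $x\in T\setminus\{t\}$. Since $x$ has no small neighbor, $szx$ splits $K$ into smaller canvases $K_1$ and $K_2$. In $K_1$ the vertex $s$ has degree three, and we omit it. If $\deg_Gv=3$, we then omit $v$ as well. The new outer cycle contains a path $w_0\ldots w_iu$ with $i\in\{\ell-1,\ell\}$. The vertex $u$ is large, and by (b) and (N2), none of $w_0,\ldots,w_i$ is incident with a chord. The three cases above, with (a) in place of the minimality of $i$, give $c(K_1)\le0$.
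\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}

By the \emph{basic move} we mean $\delsave(s,t)$ followed by $\del(v)$; this pair of operations is also central in~\cite{DS}. It is legal, since $s$ has value $3$, $t$ has value at most $2$, and $v$ has value at least $1$. It remains legal after $\del(w_1)$ when $\ell=2$. In this section, degrees and the word ``interior'' refer to $G$ unless stated otherwise.

We first show how to finish from the canvases that our moves produce.

\begin{lemma}\label{lemma:finish}
Let $K'=(G',P,f')$ be a smaller canvas, where $G'$ consists of a cycle of $G$ and its interior. Suppose that $\partial G'$ contains a path $px_1\ldots x_jy$ with $j\ge1$, where $x_j$ is small and $x_1,\ldots,x_{j-1},y$ are medium. Suppose also that the following hold in $K'$.
\begin{enumerate}[(i)]
\item The vertex $p$ is incident with no chord, $x_1p'\notin E(G)$, and $x_1$ has no small neighbor except possibly $x_2$.
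\item If $j\le2$, then $x_j$ is the only small neighbor of $y$, and $x_j$ is incident with no chord except possibly $x_1q$.
\end{enumerate}
If $j\ge2$ or $x_1q\in E(G)$, then $c(K')\le0$. Otherwise, let $px_1m$ be the bounded face of $G'$ incident with $px_1$. Then $c(K')\le1$, provided that
\begin{enumerate}[(i),start=3]
\item all small vertices other than $x_1$ lie in $T$, and $m$ has no neighbor on $\partial G'$ outside $\{q,p,x_1,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j\ge3$, then $K'$ is open. Let $j=2$. If $x_1y\in E(G)$, then $x_2$ has degree two in $G'$, and omitting it leaves an open canvas. Otherwise $\del(x_2)$ is rich and leaves a smaller canvas, whose new small vertices are $x_1$ and $y$. In both cases $c(K')\le0$.

Let $j=1$. If $x_1q\in E(G)$, then $p$ has degree two in $G'$. Performing $\del(x_1)$ and deleting $p$ leaves a smaller canvas with path $p'q$, so $c(K')\le0$.

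Otherwise, $m$ is an interior vertex of $G'$. If $my\notin E(G)$, then $\del(x_1)$ leaves an open canvas with first vertex $m$. Suppose that $my\in E(G)$, so that the neighbors of $x_1$ in $G'$ are $p$, $m$, and $y$. The value of $m$ is at least $2$ and that of $x_1$ is $1$. Perform $\delsave(m,x_1)$ and omit $x_1$. The only new small vertex is $y$.

If $mq\in E(G)$, then deleting $p$ leaves a smaller canvas with path $p'q$. If not, the new first vertex is the other common neighbor of $p$ and $m$. It is not adjacent to $y$ by (N1), and it has no neighbor in $T$ by Lemma~\ref{lemma:far}(a). By (N1), no chord is incident with $p$, so the canvas is open. Either way, $c(K')\le1$.
\end{proof}

\begin{lemma}\label{lemma:ell}
We have $\ell=2$.
\end{lemma}
\begin{proof}
Suppose that $\ell=1$. By (N2), an interior neighbor of $v$ can be adjacent to $q$ only if it is adjacent to $p$.

\paragraph{Case 1: $\deg s\ge5$ or $\deg v\ge5$.}
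Perform the basic move. The only new small vertex is $u$, which has no neighbor in $T$. So we obtain a canvas $K'$ on $G-\{v,s\}$. Let $x_1,\ldots,x_j=u$ be the interior neighbors of $v$ in order, and let $y=z$.

Conditions (i) and (ii) of Lemma~\ref{lemma:finish} follow from (N1) and Lemma~\ref{lemma:far}. For (ii), note that $j\le2$ forces $\deg s\ge5$, and thus $zt\notin E(G)$. If $j=1$ and $uq\notin E(G)$, then (iii) holds as well. Indeed, $m$ has no neighbor in $T$ and is not adjacent to $s$, so by (N2) its common neighbors with $s$ lie in $\{u,z\}$. Hence $c(K)\le1+1$.

\paragraph{Case 2: $\deg s=4$ and $\deg v=3$.}
Now $u$ is adjacent to $p$ and has value at least $2$, while $v$ has value $1$. Perform $\delsave(u,v)$. Omit $v$, whose only remaining neighbor is $s$. Then omit $s$, which has value $2$ and remaining neighbors $z$ and $t$. No vertex becomes small.

If $uq\in E(G)$, then deleting $p$ leaves a smaller canvas with path $p'q$. Otherwise we have an open canvas, by (N1) and Lemma~\ref{lemma:far}(a). Hence $c(K)\le1$.

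\paragraph{Case 3: $\deg s=\deg v=4$.}
Let the neighbors of $v$ be $p,a,u,s$. Note that $u$ has no neighbor in $P$, and that $az\notin E(G)$ by (N1).

\paragraph{Subcase 3a: No interior neighbor of $a$ has a neighbor in $T$.}
Perform $\del(v)$. Then $u$ has value $3$ and $s$ has value $2$, so we can perform $\delsave(u,s)$ and omit $s$. We obtain a canvas on $G-\{v,s,u\}$ whose only new small vertex is $a$.

Apply Lemma~\ref{lemma:finish} with $j=1$ and $x_1=a$, where $y$ is the common neighbor of $a$ and $u$ other than $v$. By (N2), the only interior common neighbor of $p$ and $u$ is $a$, which gives (i). Condition (ii) follows from (N1) and the assumption of this subcase. When $aq\notin E(G)$, the vertex $m$ is not adjacent to $u$. By (N2), its common neighbors with $u$ then lie in $\{a,y\}$, which gives (iii). Hence $c(K)\le1+1$.

\paragraph{Subcase 3b: An interior neighbor $y$ of $a$ has a neighbor $x\in T$.}
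Choose $y$ as close to $p$ as possible on the path induced by $N(a)\setminus\{v\}$. By Lemma~\ref{lemma:far}(a), we have $y\ne u$ and $yp\notin E(G)$.

The basic move leaves a canvas whose outer cycle contains $pauzt$. The only small neighbor of $a$ in it is $u$, and neither $a$ nor $u$ is adjacent to $x$. So $ayx$ splits this canvas into smaller canvases $K_1$ and $K_2$. We show that $c(K_1)\le-2$, which gives $c(K)\le1-2+2$.

If $aq\notin E(G)$, then $\del(a)$ is rich in $K_1$ and leaves an open canvas, as required.

Suppose that $aq\in E(G)$, so that $p$ has degree two in $K_1$. Let $r$ be the common neighbor of $p'$ and $q$; it is large in $K_1$. If $qy\in E(G)$, then $a$ has value $1$ and only one neighbor outside $P$ in $K_1$, and we omit it. Otherwise we perform $\del(a)$. In the latter case $ra\notin E(G)$, since the choice of $y$ would otherwise give $y=r$. So in both cases we can next perform $\del(r)$, and it is rich.

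Now regard $p'r$ as the path of the canvas, delete $p$ and $q$, and decrease the function on the remaining neighbors of $q$. A vertex can become small only if we performed $\del(a)$, and then it is the interior common neighbor of $q$ and $a$. By the choice of $y$, this vertex has no neighbor in $T$. Thus we are left either with just the edge $p'r$ or with a smaller canvas with path $p'r$. Hence $c(K_1)\le-2$.
\end{proof}

From now on, write $w=w_1$, so that $\partial G$ contains the path $pwvst$. The vertex $w$ has value $2$, and thus $\del(w)$ is rich. By (N2) and $\deg w\ge4$, the vertices $p$ and $v$ have no common interior neighbor. By (N2) again, an interior neighbor of $w$ can be adjacent to $q$ only if it is adjacent to $p$.

\begin{lemma}\label{lemma:degv}
We have $\deg v=4$.
\end{lemma}
\begin{proof}
Suppose that $\deg v\ge5$. Perform $\del(w)$ and the basic move. The new small vertices are $u$ and the common neighbor of $w$ and $v$. They are non-adjacent by (N1) and have no neighbor in $T$. So we obtain a smaller canvas, and $c(K)\le-2+1+2$.

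Suppose that $\deg v=3$. Then $u$ is adjacent to $w$, $v$, and $s$, and has no other neighbor on $\partial G$.

If $\deg s=4$, perform $\del(w)$ and $\delsave(u,v)$, and then omit $v$ and $s$ in this order. The only new small vertex is the interior common neighbor of $w$ and $u$, and it has no neighbor in $T$. Again $c(K)\le-2+1+2$.

If $\deg s\ge5$, perform $\delsave(s,t)$. Now $v$ has value $1$, so we can perform $\delsave(w,v)$ and omit $v$. We obtain a canvas whose only new small vertex is $u$. Let $x_1,\ldots,x_j=u$ be the interior neighbors of $w$, and let $y=z$. Then $j\ge2$, and conditions (i) and (ii) of Lemma~\ref{lemma:finish} hold by (N1) and Lemma~\ref{lemma:far}. Hence $c(K)\le2+0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By Lemmas~\ref{lemma:ell} and~\ref{lemma:degv}, we can denote the neighbors of $v$ by $w,a,u,s$. Let the neighbors of $a$ be $v,w,b,g,\ldots,u$ in order. All of them except $v$ and $w$ are interior, and $g\ne u$ by (N1). By (N2):
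\begin{equation}\label{eq:common}
\begin{minipage}{0.85\textwidth}
an interior common neighbor of $w$ and $u$ must be $a$, one of $a$ and $s$ must be $u$, and one of $p$ and $a$ must be $b$.
\end{minipage}
\end{equation}
In each of the following cases, we assume that no earlier case applies.

\paragraph{Case 1: $\deg w=4$ and $bq\notin E(G)$.}
The neighbors of $w$ are $p,b,a,v$, and $b$ has value $3$. Perform $\delsave(b,w)$ and omit $w$. No vertex becomes small. The new first vertex is an interior neighbor of $p$, so it is adjacent neither to $v$ nor to a vertex of $T$. By (N1), no chord is incident with $p$. Thus the canvas is open, and $c(K)\le1$.

\paragraph{Case 2: $b$ and $s$ have a common interior neighbor $x$, or $\deg a\ge6$ and $g$ has a small neighbor $x\in T$.}
Let $y=b$ in the first situation and $y=g$ in the second. We have $yu\notin E(G)$ by (N1), and $ax\notin E(G)$ by \eqref{eq:common} and Lemma~\ref{lemma:far}(a).

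Perform $\del(w)$ and the basic move. The new small vertices are $a$ and $u$. The path $ayx$ cuts off from $G-\{w,v,s\}$ a near-triangulation $G_2$ containing $u$. With the path $ayx$ it forms a smaller canvas, since the only small neighbor of $a$ is $u$, which is not adjacent to $y$.

Let $G_1$ be obtained from $G-\{w,v,s\}$ by deleting $V(G_2)\setminus\{y,x\}$. With the path $P$ it forms a canvas all of whose small vertices lie in $T$. This canvas is open by (N1) and Lemma~\ref{lemma:far}. Remove the vertices of $G_1-V(P)$ first. Then perform $\del(a)$, which is legal because $a$ had value $2$ and has at most two neighbors in $G_1$. Finally, remove the rest of $G_2$. This gives $c(K)\le-2+1+0+2$.

\paragraph{Case 3: $\deg a\ge6$.}
Perform the basic move. Now $a$ has value $3$, $u$ has value at most $2$, and $w$ has value $1$. Perform $\delsave(a,u)$ and $\del(w)$. By (N1) and \eqref{eq:common}, the new small vertices are $u$ and $b$. They are non-adjacent and have no neighbor in $T$, so we obtain a canvas on $G-\{w,v,s,a\}$.

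Let $x_1,\ldots,x_j=b$ be the interior neighbors of $w$ other than $a$, and let $y=g$. Condition (i) of Lemma~\ref{lemma:finish} follows from (N1), \eqref{eq:common}, and Lemma~\ref{lemma:far}. Condition (ii) follows from (N1), Lemma~\ref{lemma:far}(a), and the failure of Case~2. If $j=1$, then $bq\in E(G)$ because Case~1 fails. Hence $c(K)\le2+0$.

\paragraph{Case 4: $\deg a=5$.}
Suppose first that $\deg w\ge5$, so that $b$ has no neighbor in $P$. Perform $\del(w)$ and the basic move. Now $b$ has value $3$ and $a$ has value $2$. Perform $\delsave(b,a)$ and omit $a$, whose remaining neighbors are $g$ and $u$. Since Case~2 fails, the new small vertices are $u$ and the common neighbor of $w$ and $b$ other than $a$. They are non-adjacent by \eqref{eq:common} and have no neighbor in $T$. So we obtain a smaller canvas, and $c(K)\le-2+2+2$.

Finally, suppose that $\deg w=4$, and thus $bq\in E(G)$. After the basic move, $b$ has value $2$ and $w$ has value $1$. Perform $\delsave(b,w)$, and omit $w$ and $a$ in this order. Now $p$ has no neighbor left except $q$, and we delete it. Since Case~2 fails, the only new small vertex is $u$. We obtain a smaller canvas with path $p'q$, and $c(K)\le2+0$.

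\medskip
In every case $c(K)\le2$, so $K$ is not a counterexample.
\end{proof}

\section{Proof of Proposition~\ref{prop:limits}}

\paragraph{(a)} This is the classical example of Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. Give the two vertices of the part of size two disjoint lists $A$ and $B$ of the prescribed sizes. The other part contains at least $k^2$ vertices of $R$. Assign their lists so that every pair with one color from $A$ and one from $B$ occurs. Then no coloring exists.

\paragraph{(b)} Take a triangulation with $N$ vertices and add a vertex of degree three in each of its $2N-4$ faces. The resulting graph has $n=3N-4$ vertices and $9N-18$ edges. Suppose that it has a removal sequence for a function $f$ equal to $2$ on $R$ and to $4$ elsewhere.

Assign each edge to its later end, except that the edge $xy$ of an operation $\delsave(x,y)$ is assigned to $x$. A vertex removed by $\delsave$ has value at least one at that time, so each vertex $x$ receives at most $\min(f(x),\deg x)$ edges. Therefore
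$$9N-18\le4N+3(2N-4)-|R|,$$
which gives $|R|\le N+6=n/3+O(1)$.

\paragraph{(c)} Let $G$ be the triangulation formed by $m$ nested triangles, any two consecutive ones of which induce an octahedron. It has $n=3m$ vertices. Choose a removal sequence for $(G,4)$ with the largest total availability, and subject to that with the smallest number $\sigma$ of $\delsave$ operations. Define $a(v)$ and $b(v)$ as in the proof of Theorem~\ref{thm:main}.

No vertex $y$ is saved while it has value zero. Otherwise, every neighbor removed from that moment until the removal of $y$ also saves $y$. We could then perform $\del(y)$ at that moment and replace these saves by $\del$ operations. This would decrease $\sigma$ without decreasing any availability.

Thus $a(v)\le b(v)-1$ for each vertex removed by $\delsave$, and \eqref{eq:sum} gives
$$\sum_v(a(v)-2)\le6-\sigma.$$

Suppose that $y$ is the last vertex removed in $\mu\in\{1,2\}$ of the $m-1$ octahedra. Then $y$ has at least $2\mu+2$ earlier neighbors, so it is saved at least $b(y)+2\mu-2$ times. If $b(y)=0$, then $a(y)=1$. It follows that $\sigma+\tau\ge m-1$, where $\tau$ is the number of operations of availability one.

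Every integer $a\ge2$ satisfies $a\le2(3/2)^{a-2}$, and for $a=1$ this holds with an additional factor $3/4$ on the right. The total availability is therefore at most
$$2^n(3/2)^{6-\sigma}(3/4)^{\tau}\le(3/2)^6\,2^n(3/4)^{m-1}=O(6^{n/3}).$$
Letting $m$ tend to infinity gives $\alpha\le6^{1/3}$. \qed

\section{AI Declaration}
This manuscript was written by an AI system. None of its proofs relies on a computer calculation.

\begin{thebibliography}{99}
\bibitem{BL} A.~Bernshteyn and E.~Lee. Weak degeneracy of graphs. \emph{J. Graph Theory} 103 (2023), 607--634.
\bibitem{BLS} A.~Bernshteyn, E.~Lee, and E.~Smith-Roberge. Weak degeneracy of planar graphs. arXiv:2406.02792.
\bibitem{BL46} G.~D. Birkhoff and D.~C. Lewis. Chromatic polynomials. \emph{Trans. Amer. Math. Soc.} 60 (1946), 355--451.
\bibitem{Bosek} B.~Bosek, J.~Grytczuk, G.~Gutowski, O.~Serra, and M.~Zaj\k{a}c. Graph polynomials and group coloring of graphs. \emph{European J. Combin.} 102 (2022), 103505.
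\bibitem{DaS} E.~Davies and E.~Smith-Roberge. Local weak degeneracy of planar graphs. arXiv:2504.21821.
\bibitem{DLM} Z.~Dvo\v{r}\'ak, B.~Lidick\'y, and B.~Mohar. 5-choosability of graphs with crossings far apart. \emph{J. Combin. Theory Ser. B} 123 (2017), 54--96.
\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.
\bibitem{DS} Z.~Dvo\v{r}\'ak and E.~Smith-Roberge. Weak degeneracy with availability for planar graphs. arXiv:2611.25850.
\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{GZ} J.~Grytczuk and X.~Zhu. The Alon--Tarsi number of a planar graph minus a matching. \emph{J. Combin. Theory Ser. B} 145 (2020), 511--520.
\bibitem{PS} L.~Postle and E.~Smith-Roberge. Exponentially many correspondence colourings of planar and locally planar graphs. arXiv:2309.17291.
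\bibitem{T94} C.~Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.
\bibitem{T07} C.~Thomassen. Exponentially many 5-list-colorings of planar graphs. \emph{J. Combin. Theory Ser. B} 97 (2007), 571--583.
\bibitem{Voigt} M.~Voigt. List colourings of planar graphs. \emph{Discrete Math.} 120 (1993), 215--219.
\end{thebibliography}

\end{document}
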